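# Running gravitational couplings and decoupling to all loop orders in curved spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The DeWitt-Schwinger subtraction with an arbitrary scale $\mu$, due to Ferreiro and Navarro-Salas, removes a heavy scalar from the one-loop running of the gravitational couplings. We extend it to all loop orders for interacting scalar, Dirac and Abelian gauge fields. We prove that fields of mass $M$, coupled in pairs to the light ones, change each $\ell$-loop beta function of the light sector by at most $O[(\mu/M)\log^{\ell-1}(M/\mu)]$ in units of $\mu$. The cosmological constant, Newton's constant and the scalar masses are included. The suppression is quadratic when the light fields are bosons and the action is even in the light scalars. This removes the failure of decoupling previously found in the Yukawa model. We also obtain the three-loop running of the cosmological and Newton constants in $\lambda\phi^4$ theory.

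## I. Introduction

A running coupling is most useful when it responds only to the particles that are active at the scale in question. In electrodynamics, a charge defined by momentum subtraction receives a contribution of order $\mu^2/M^2$ to its beta function from a particle of mass $M\gg\mu$. This is an instance of the Appelquist-Carazzone theorem [1]. Minimal subtraction (MS) lacks this property, and heavy particles have to be removed by matching at each threshold [2].

The question is harder for the gravitational couplings of a field theory in curved spacetime [3]. One-loop form factors show decoupling for the terms quadratic in the curvature, but give no momentum running of the cosmological constant $\Lambda$ [4,5] (for Newton's constant see also [6]). In MS, a heavy field contributes a term of order $M^4$ to $\beta_\Lambda$. Ferreiro and Navarro-Salas [7] inserted a scale $\mu$ in the DeWitt-Schwinger subtraction terms and found $\beta_\Lambda\propto\mu^6/(M^2+\mu^2)$, with a similar suppression for all the other gravitational couplings.

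That result has two limitations. It holds at one loop, where heavy and light fields do not meet in a vacuum graph. Moreover, its extension to the Yukawa model by Ferreiro, Nadal-Gisbert and Navarro-Salas [8] fails already at one loop: a heavy Dirac field keeps contributing to the running of the scalar mass. This was left as an open problem in [8].

Here we remove both limitations. We define the subtraction at every loop order and derive an exact expression for the beta functions, Eq. (9). Our main result is the decoupling bound (10), valid at every order. We then work out the Yukawa model at one loop and $\lambda\phi^4$ theory at three loops.

We use Euclidean signature, with $R>0$ on the sphere, and treat gravity as an external field. The effective action is a formal series in the number of loops and in the deviation $h$ of the vierbein from flat space. The subtraction terms are local and covariant, so this determines them on any background.

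## II. Effective action, DeWitt-Schwinger expansion, and the one-loop subtraction

The gravitational Lagrangian is
$$
L_g=\Lambda-\tfrac12\kappa R-\alpha_1C^2-\alpha_2R^2 ,\tag{1}
$$
where $\kappa^{-1}=8\pi G_N$ and $C^2$ is the squared Weyl tensor. The Euler density $E$ and $\nabla^2R$ are discussed at the end of Sec. IV.

Consider a real scalar and shift its squared mass by an auxiliary parameter $u$. The physical theory is $u=0$. The one-loop Lagrangian has the expansion [3]
$$
L_1=-\frac1{32\pi^2}\sum_{j\ge0}a_j\int_0^\infty ds\,s^{j-3}e^{-s(m^2+u)},\tag{2}
$$
with $a_0=1$, $a_1=-\bar\xi R$ and $\bar\xi=\xi-\frac16$.

Write $u=\mu^2+w$ and regard $w$, like the curvature, as a quantity of adiabatic order two. Keeping (2) through fourth order and then setting $u=0$ gives
$$
L_{\rm div}(\mu)=-\frac1{32\pi^2}\sum_{j=0}^2\bar a_j\int_0^\infty ds\,s^{j-3}e^{-s(m^2+\mu^2)},\tag{3}
$$
with $\bar a_0=1$, $\bar a_1=a_1+\mu^2$ and $\bar a_2=a_2+a_1\mu^2+\frac12\mu^4$. These are the subtraction terms of [7,8]. The sum $L_g+L_1-L_{\rm div}$ is independent of $\mu$ if
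$$
\mu\frac{dL_g}{d\mu}=\frac{\mu^2\,\bar a_2}{16\pi^2(m^2+\mu^2)} .\tag{4}
$$
For a complex field this is doubled, and it gives the gravitational beta functions of [7].

The subtraction of [7] is therefore a Taylor polynomial of the effective action about $u=\mu^2$. This description does not rely on the heat kernel, and it can be used at any loop order.

## III. Adiabatic subtractions at any loop order. Exact beta functions

We take real scalars $\phi_a$, Dirac fields $\psi_i$ with separately conserved flavors, and an Abelian gauge field $A$:
$$
\begin{aligned}
L={}&L_g+\frac{F_{\mu\nu}F^{\mu\nu}}{4q^2}+\tfrac12Z_{ab}D\phi_a\!\cdot\! D\phi_b+\tfrac12(m^2_{ab}+\xi_{ab}R)\phi_a\phi_b\\
&+\chi_aR\phi_a+U(\phi)+\sum_i\bar\psi_i\,(Z_i\,\gamma\!\cdot\! D+m_i+g_{ia}\phi_a)\,\psi_i .
\end{aligned}\tag{5}
$$
Here $U$ contains linear, cubic and quartic terms. The mass shift is introduced by adding
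$$
L_u=\tfrac12u\,r_{ab}\phi_a\phi_b+\sum_i {\rm i}\,r_i\bar\psi_i\theta\psi_i+u\,(t_a\phi_a+t_RR+t_1)+t_2u^2 .\tag{6}
$$
The matrix $\theta$ anticommutes with the Dirac matrices and satisfies $\theta^2=u$. Traces with an odd number of $\theta$'s vanish. It can be realized as a twisted mass [9], $\theta=\sqrt u\,\gamma_5\otimes\tau_3$, with a weight $\frac12$ for each closed loop of the doubled spinor. The flat Dirac propagator is
$$
\frac{m_i-{\rm i}Z_i\,\gamma\!\cdot\!p-{\rm i}r_i\theta}{Z_i^2p^2+m_i^2+r_i^2u}.
$$
The $\theta$'s combine in pairs, so at most one remains on each open fermion line and none on a closed one.

The field $A$ may be external or quantized. If it is quantized, we add $(\nabla\!\cdot\!A)^2/2\zeta+\frac12r_AuA^2$ and free ghosts of squared mass $u$. The Abelian Ward identity protects these terms from renormalization.

We rely on two standard facts about massive theories that are renormalizable by power counting [2,10,11,12].

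* **(A)** In dimensional regularization, once the subdivergences are removed, the remaining divergence is local, polynomial in the masses, and of dimension at most four. The regularization preserves general covariance, local Lorentz invariance and the Abelian Ward identity of (5).
* **(B)** A smooth momentum cutoff gives the same renormalized vertex functions, up to finite counterterms that are again local, polynomial in the masses, and of dimension at most four.

Let $\Gamma$ be the one-particle-irreducible (1PI) effective action. We assign adiabatic order $0$ to $h$, order $1$ to each derivative and to $\phi$, $A$ and $\theta$, order $\frac32$ to $\psi$, and order $2$ to $w=u-\mu^2$.

Near $u=\mu^2$ we take all propagators to be massive, so $\Gamma$ can be expanded in fields and derivatives. The symmetry transformations are homogeneous in the adiabatic order if a diffeomorphism parameter has order $-1$ and the gauge and Lorentz parameters have order $0$. Each order is therefore separately invariant, and apart from the protected terms
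$$
\Gamma=\int\!\sqrt g\,\sum_If_I(u)\,O_I ,
$$
where the $O_I$ are independent invariant operators of order $d_I$. Let $T_\mu$ select the terms of total order at most four:
$$
T_\mu\Gamma=\int\!\sqrt g\sum_{d_I\le4}O_I\sum_{j=0}^{n_I}\frac{(u-\mu^2)^j}{j!}f_I^{(j)}(\mu^2),\qquad n_I=\Big\lfloor\frac{4-d_I}2\Big\rfloor .\tag{7}
$$
This expression has the form of (5) plus (6). Our renormalization condition is
$$
T_\mu\Gamma=S_\mu ,\tag{8}
$$
where $S_\mu$ is the action built from the renormalized couplings.

Condition (8) has a unique solution in perturbation theory. Given the counterterms through $\ell-1$ loops, the next one must be $-T_\mu$ applied to the resulting $\ell$-loop functional. It is covariant. By (A) it removes the divergence, because $T_\mu$ is the identity on polynomials of order at most four. For a free scalar it reduces to (3).

Now keep the bare action, and hence $\Gamma$, fixed and vary $\mu$. The derivative of the sum over $j$ in (7) telescopes:
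$$
\mu\frac{dS_\mu}{d\mu}=\int\!\sqrt g\sum_{d_I\le4}O_I\,\frac{2\mu^2(u-\mu^2)^{n_I}}{n_I!}f_I^{(n_I+1)}(\mu^2).
$$
The coefficient $c_I$ of $O_I$ at $u=0$ therefore runs according to
$$
\boxed{\;\beta_I\equiv\mu\frac{dc_I}{d\mu}=\frac{2\mu^2(-\mu^2)^{n_I}}{n_I!}\,f_I^{(n_I+1)}(\mu^2).\;}\tag{9}
$$
In particular $\beta_\Lambda=\mu^6f_1'''(\mu^2)$ and $\beta_\kappa=4\mu^4f_R''(\mu^2)$, where $f_1$ and $f_R$ multiply the operators $1$ and $R$.

The other powers of $u$ give the running of the coefficients in (6). These are parameters of the scheme, like the gauge parameter in momentum subtraction, and with them the flow equations close.

Equation (9) holds at every loop order. It expresses each beta function as a single coefficient of $\Gamma$ of adiabatic order $d_I+2n_I+2$, which is five or six. Such a coefficient has no overall ultraviolet divergence.

## IV. Heavy and light fields, decoupling to all orders

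Divide the quantum fields $\Phi$ into light and heavy ones, the photon being light. Set $M_\Phi=\mu$ for a light field and $M_\Phi=M\ge\mu$ for a heavy one. We assume the following about $S_\mu$, for some constant $b\ge1$.

1. It is invariant under a simultaneous change of sign of all heavy fields.
2. The eigenvalues of $Z$ and $r$, and also $q^2$, $\zeta$ and $r_A$, lie in $[1/b,b]$. On the light and on the heavy scalars, $m^2+\mu^2r\ge M_\Phi^2/b$. Heavy Dirac fields have $m_i^2\ge M^2/b$.
3. For operators with at least two quantum fields, $|c_I|\le b\mu^{4-d_I}$ if all the fields are light, and $|c_I|\le bM^{4-d_I}$ otherwise.

The light masses may vanish, and cubic couplings to heavy scalars may be of order $M$. Nothing is assumed about $\Lambda$ or $\kappa$.

Define the *light theory* by deleting the heavy fields from $S_\mu$ and keeping the remaining couplings unchanged. We shall prove that for every $\ell\ge1$, and every $O_I$ without heavy fields, the $\ell$-loop beta functions obey
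$$
\boxed{\;\big|\beta_I^{(\ell)}-\beta_{I,\rm light}^{(\ell)}\big|\le K_\ell\,\mu^{4-d_I}\Big(\frac\mu M\Big)^{\sigma}\Big(1+\log\frac M\mu\Big)^{\ell-1}.\;}\tag{10}
$$
The constant $K_\ell$ depends only on $\ell$, $b$ and the field content. In general $\sigma=1$. If there are no light fermions and $S_\mu$ is even in the light scalars, then $\sigma=2$.

The proof uses the flow-equation method [12], which was applied to flat-space decoupling in [13]. Gravity requires some extra care. Any number of $h$ legs can be attached without improving the power counting, and their vertices with heavy scalars grow like $M^2$.

### A. The flow equation

Let $\rho$ be smooth, with $\rho=1$ on $[0,1]$ and $\rho=0$ on $[4,\infty)$. Replace each flat propagator by
$$
G^k_\Phi(p)=G_\Phi(p)\Big[\rho\Big(\frac{p^2+M_\Phi^2}{k_0^2}\Big)-\rho\Big(\frac{p^2+M_\Phi^2}{k^2}\Big)\Big],\qquad \frac\mu2\le k\le k_0,\tag{11}
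$$
with $k_0\ge M$. The second term vanishes for $k\le M_\Phi/2$. Thus heavy propagators are independent of $k$ below $M/2$, and no infrared cutoff is left at $k=\mu/2$.

Let $\mathcal V^k=\sum_\ell\hbar^\ell\mathcal V^k_\ell$ generate the 1PI graphs with at least one external leg. The tree term $\mathcal V_0$ is $S_\mu$ without its free flat-space part. Cutting a differentiated line turns a 1PI graph into a chain of 1PI pieces, so that [14]
$$
k\partial_k\mathcal V=\frac\hbar2\sum_{n\ge1}(-1)^{n-1}\,{\rm STr}\big[(k\partial_kG^k)\,\mathcal V''\,(G^k\mathcal V'')^{n-1}\big].\tag{12}
$$
Primes here denote derivatives with respect to the quantum fields. At order $\ell$, the loop orders of the vertices on the right add up to $\ell-1$. Every tree vertex in the chain carries an external leg, so the sum is finite for given external legs.

By a *component* $V_\ell$ we mean a vertex function of $\mathcal V_\ell$ with fixed legs, indices and Dirac structure, differentiated $j$ times in $u$ and $a$ times in the momenta, at $u=\mu^2$. Its degree is the integer
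$$
\omega=4-n_\phi-n_A-\tfrac32n_\psi-n_\theta-2j-a ,
$$
where $n_\phi$, $n_A$ and $n_\psi$ count legs, and $n_\theta$ counts unpaired $\theta$'s. For $\ell\ge1$ the boundary conditions are
$$
V_\ell\big|_{k=k_0}=0\quad(\omega<0),\qquad V_\ell\big|_{k=\mu/2,\;p=0}=0\quad(\omega\ge0).\tag{13}
$$
The first says that the counterterms have order at most four. The second is (8).

The cutoff (11) is not covariant. However, (13) fixes all the freedom left by (B). The limit $k_0\to\infty$ at $k=\mu/2$ is therefore the covariant $\Gamma$ of Sec. III.

Below, $P$ denotes a polynomial in $|p|/k$ with nonnegative coefficients. It may change from line to line and depend on $\ell$, $b$ and the component, but not on $k$, $k_0$, $\mu$ or $M$. We also set $\mathcal L_k=1+\log(2k/\mu)$.

### B. A bound uniform in the heavy mass

We first show that for $\ell\ge1$ and arbitrary legs, light or heavy,
$$
|V_\ell|\le k^\omega\mathcal L_k^{\ell-1}P\quad(\omega<0),\qquad |V_\ell|\le k^\omega\mathcal L_k^{\ell}P\quad(\omega\ge0).\tag{14}
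$$

Let $[\Phi]$ be the adiabatic order of a field. On the support of (11) we have $p^2+M_\Phi^2\ge k^2$. Consider a component of $G^k_\Phi$ or $k\partial_kG^k_\Phi$ whose derivatives and $\theta$ have total order $\delta$. By assumptions 2 and 3 it is bounded by
$$
{\rm const}\times(k+M_\Phi)^{2[\Phi]-4-\delta}.
$$
Put $y=1+M/k$. Compared with a light line, a heavy line supplies an additional factor $y^{-(2-[\Phi])}$ at each of its ends.

A tree vertex with only light legs is bounded by $k^\omega P$, since $\mu\le2k$. A tree vertex with heavy legs is bounded by $k^\omega y^{\nu}P$, where $\nu$ is four minus the sum of the orders of its legs.

The factor $y^\nu$ is always compensated in (12). Each vertex has two legs in the chain and, by assumption 1, an even number of heavy legs. There are three cases.

* Both chain legs, $\Phi$ and $\Phi'$, are heavy. Then $\nu\le(2-[\Phi])+(2-[\Phi'])$.
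* Exactly one chain leg, $\Phi$, is heavy. The vertex also has a light chain leg and a heavy external leg, each of order at least one. Hence $\nu\le2-[\Phi]$.
* Neither chain leg is heavy. There are then at least two heavy external legs, so $\nu\le0$.

In each case the adjacent heavy lines cancel $y^\nu$.

Now assume (14) below order $\ell$. Route the loop momentum so that the differentiated line carries no external momentum. That line restricts the loop momentum to a ball of radius $2k$, which gives a factor $k^4$.

Each of the $n$ lines gives $k^{2[\Phi]-4}$. Each of the $n$ vertices gives $k$ to the power four minus the order of its legs. The orders of the chain legs cancel, and each derivative or $\theta$ lowers the power by its own order. When two $\theta$'s combine, the resulting $u$ either absorbs one $u$ derivative or gives a factor $\mu^2\le4k^2$, so the counting is preserved. We conclude that
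$$
|k\partial_kV_\ell|\le k^\omega\mathcal L_k^{\ell-1}P .\tag{15}
$$

For $\omega<0$ we integrate (15) down from $k_0$ and obtain (14). For $\omega\ge0$ we integrate up from $\mu/2$ at $p=0$, which costs at most one logarithm. The momentum dependence is then recovered from
$$
V_\ell(p)=V_\ell(0)+\sum_ip_i\cdot\int_0^1dt\,(\partial_{p_i}V_\ell)(tp),\tag{16}
$$
applied successively for $\omega=0,1,\dots,4$. This proves (14). The light theory is a special case and obeys the same bound.

### C. Comparison with the light theory

For components without heavy legs, put $W_\ell=V_\ell-V_\ell^{\rm light}$ and $\mathcal L=1+\log(M/\mu)$. We have $W_0=0$, and we claim that for $\ell\geq1$
$$
|W_\ell|\le k^\omega\Big(\frac kM\Big)^\sigma\mathcal L^{\ell-1}P,\qquad \frac\mu2\le k\le\frac M2 .\tag{17}
$$

In this range the differentiated line in (12) is light. The external legs are also light, so assumption 1 forces every line of the chain to be light. The two theories thus obey the same flow equation.

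Subtract the two equations and telescope the products. Each term contains one factor $W_{\ell'}$ with $1\le\ell'\le\ell-1$, and its other loop vertices satisfy (14). Hence $\partial_kW_1=0$, and by induction
$$
|k\partial_kW_\ell|\le k^{\omega+\sigma}M^{-\sigma}\mathcal L^{\ell-2}P\qquad(\ell\ge2).\tag{18}
$$

If $\omega\le-\sigma$, integrate down from $k=M/2$. By (14) the boundary value is at most $M^\omega\mathcal L^{\ell-1}P$, and $M^\omega\le k^{\omega+\sigma}M^{-\sigma}$. The integral of (18) adds at most one factor $\mathcal L$. This gives (17).

If $\omega\ge0$, then $W_\ell$ vanishes at $p=0$, $k=\mu/2$. Integrating (18) upward gives (17) at $p=0$.

This leaves only $\omega=-1$ with $\sigma=2$. In that case $n_\psi=n_\theta=0$ and $n_\phi$ is even. Invariance under the rotation $x\to-x$ requires $n_A+a$ to be even at $p=0$. The cutoff respects both symmetries, so all components of odd degree vanish at $p=0$.

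Formula (16), applied in order of increasing $\omega$, now extends (17) to all momenta.

Finally, set $k=\mu/2$ and $p=0$, and let $k_0\to\infty$. The coefficient $f_I^{(n_I+1)}(\mu^2)$ is a fixed linear combination of components of degree $\omega=2-d_I-2n_I$. For example, $f_1$ is read from the one-point function of $h$. Inserting (17) in (9) gives the power $\mu^{2n_I+2+\omega}=\mu^{4-d_I}$. This completes the proof of (10).

The argument has two immediate extensions. First, suppose that the light propagators keep masses of order $\mu$ for all $0\le u\le\mu^2$. Then $u$ can be treated like a momentum in (16), because $|w|\le4k^2$. The bound (17) then holds for the physical vertex functions at $u=0$, including those with stress-tensor insertions.

Second, in a purely scalar theory $w$ may depend on position and count as one more leg of order two. The coefficients of $wE$ and $w\nabla^2R$, multiplied by $2\mu^2$, define the running of the two terms omitted from (1). They have degree $-2$, so these beta functions also obey (10).

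## V. Yukawa case and the running scalar mass

Consider one Dirac field of mass $m$, with $Z_i=r_i=1$, coupled to a scalar through $g\phi\bar\psi\psi$. Write $U=\tau\phi+\eta\phi^3/3!+\lambda\phi^4/4!$. Squaring the Dirac operator gives
$$
\Gamma_1=-\tfrac12{\rm Tr}\log\big(-\nabla^2+\tfrac14R+Y+g\,\gamma\!\cdot\!\nabla\phi\big),\qquad Y=(m+g\phi)^2+u .
$$
Through two derivatives, and after an integration by parts,
$$
L_1=\frac1{8\pi^2}\int_0^\infty\frac{ds}{s^3}\,e^{-sY}\Big[1-\frac{sR}{12}+\frac{s^2g^2}2(\nabla\phi)^2-\frac{s^3}{12}(\nabla Y)^2\Big].\tag{19}
$$
We expand in $\phi$ and apply (9), after which all the integrals converge. With $x=m^2+\mu^2$ and $v=m^2/x$, the fermion contributions are
$$
\begin{aligned}
&\beta_\Lambda=-\frac{\mu^6}{8\pi^2x},&&\beta_\kappa=-\frac{\mu^4}{24\pi^2x},&&\beta_{m_\phi^2}=\frac{g^2\mu^4(1-2v)}{2\pi^2x},\\
&\beta_Z=-\frac{g^2\mu^2(3-2v)}{12\pi^2x},&&\beta_\xi=-\frac{g^2\mu^2(1-2v)}{24\pi^2x},&&\beta_\lambda=-\frac{g^4\mu^2(3-12v+8v^2)}{\pi^2x},\\
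&\beta_\tau=\frac{gm\mu^4}{2\pi^2x},&&\beta_\chi=-\frac{gm\mu^2}{24\pi^2x},&&\beta_\eta=-\frac{g^3m\mu^2(3-2v)}{\pi^2x}.
\end{aligned}\tag{20}
$$
The first two agree with [8].

For $m\gg\mu$, the mass beta function of [8] tends to $-g^2\mu^2/\pi^2$. Here it behaves as $-g^2\mu^4/(2\pi^2m^2)$ and decouples. The difference comes from the term $2mg\phi$ in $Y$, which [8] identified as the source of the difficulty. This term has adiabatic order one. A complete fourth-order subtraction must therefore include parts of the DeWitt coefficients $\bar a_3$ and $\bar a_4$, and (8) includes them.

Since $\beta_\tau\simeq g\mu^4/(2\pi^2m)$, the exponent $\sigma=1$ in (10) cannot be improved in general.

## VI. Running gravitational constants at two and three loops

Consider scalars with the interaction $\lambda_{abcd}\phi_a\phi_b\phi_c\phi_d/4!$. Together with its counterterms, the two-loop vacuum graph equals $\frac18\lambda_{abcd}\hat G_{ab}\hat G_{cd}$. Here $\hat G$ is the coincident propagator minus its terms of order at most two.

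Since $\hat G$ starts at order four, this graph starts at order eight and does not contribute to (9). The gravitational beta functions of these theories thus have *no two-loop term*, for any masses.

For three loops we take one field with interaction $\lambda\phi^4/4!$ and $Z=r=1$ at the scale $\mu$. The chain graph and the graph with a coupling counterterm again contain two factors of $\hat G$ and drop out. Up to a polynomial of order four, what remains is
$$
\Gamma_3=-\frac{\lambda^2}{48}\iint\big[G^4-4\,G\,(G^3)_{\le2}\big],\tag{21}
$$
where $(G^3)_{\le2}$ is the local expansion of the sunset kernel through order two.

We work in $d=4-2\epsilon$ dimensions, in units $m^2+\mu^2=1$. Let $G_0$ be the flat propagator of unit mass, as a function of the separation $y$. Define
$$
A_0=G_0(0),\quad J=\!\int\! G_0^3,\quad J_1=-\frac1{2d}\!\int\! y^2G_0^3,\quad B=\!\int\! G_0^4,\quad B_1=\!\int\! y^2G_0^4 .
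$$
To first order in the curvature, $G$ is $\Delta^{1/2}$ times the flat propagator of squared mass $z=1+w+\bar\xi R$. In normal coordinates the Van Vleck determinant is $\Delta=g^{-1/2}=1+\frac16R_{\alpha\beta}y^\alpha y^\beta$. It follows that
$$
(G^3)_{\le2}=J+(1-2\epsilon)J\,(z-1)+J_1\big(-\nabla^2-\tfrac16R\big).
$$
At coincident points $-\nabla^2G=-(z+\frac16R)G$. The Lagrangian in (21) is therefore $-\frac{\lambda^2}{48}[H_0(z)+R\,H_1(z)]$, with
$$
\begin{aligned}
H_0&=Bz^{2-3\epsilon}-4A_0z^{1-\epsilon}\big[J+(1-2\epsilon)J(z-1)-J_1z\big],\\
H_1&=\frac{B_1}{6d}\,z^{1-3\epsilon}+\frac43A_0J_1z^{1-\epsilon}.
\end{aligned}\tag{22}
$$

We remove a factor $(4\pi)^{\epsilon-2}e^{-\gamma_E\epsilon}$ per loop. The basic integrals are known [15]:
$$
\begin{aligned}
A_0&=-\frac{e^{\gamma_E\epsilon}\,\Gamma(1+\epsilon)}{\epsilon(1-\epsilon)},\\
J&=-\frac3{2\epsilon^2}-\frac9{2\epsilon}-\frac{21+3\zeta_2-27S_2}2+O(\epsilon),\\
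B&=\frac2{\epsilon^3}+\frac{23}{3\epsilon^2}+\frac{35+6\zeta_2}{2\epsilon}+\frac{275}{12}+\frac{23}2\zeta_2-2\zeta_3+O(\epsilon).
\end{aligned}
$$
Here $\zeta_n$ are Riemann zeta values and $S_2=4\,{\rm Cl}_2(\pi/3)/(9\sqrt3)\simeq0.2604$.

To reduce $J_1$ and $B_1$, let $\mathcal M_{a,j}=\int|y|^aG_0^{n-j}(-G_0')^j$, with $n=3$ or $4$. Integration by parts with the radial equation for $G_0$ gives
$$
[d+a-j(d-1)]\,\mathcal M_{a,j}=(n-j)\mathcal M_{a+1,j+1}+j\,\mathcal M_{a+1,j-1}\qquad(a\ge0),
$$
together with $\mathcal M_{0,0}+(n-1)\mathcal M_{0,2}=A_0^{n-1}$. The relations with $a\le2$ and $a-j$ even yield
$$
\begin{aligned}
J_1&=\frac{(d-3)(d+4)J+3(d-2)^2A_0^2}{9d}=-\frac1{4\epsilon}-\frac38+3S_2+O(\epsilon),\\
B_1&=\frac{(d-3)(3d-8)(d+2)B+6(d-2)^3A_0^3}{16(4-d)}=-\frac8{3\epsilon^2}-\frac{32}{3\epsilon}+O(1).
\end{aligned}
$$

The derivatives needed in (9), with the two terms of each function in (22) shown separately, are
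$$
\begin{aligned}
H_0'''(1)&=\Big(-\frac{12}{\epsilon^2}+\frac8\epsilon+48-18\zeta_2\Big)+\Big(\frac{12}{\epsilon^2}-\frac8\epsilon-44+18\zeta_2-84S_2\Big)=4-84S_2,\\
H_1''(1)&=\Big(\frac1{3\epsilon}+\frac12\Big)+\Big(-\frac1{3\epsilon}-\frac12+4S_2\Big)=4S_2 .
\end{aligned}
$$
All poles cancel, as Sec. III requires. Adding the one-loop term (4) and writing $\hat\lambda=\lambda/16\pi^2$, we obtain
$$
\beta_\Lambda=\frac{\mu^6}{32\pi^2(m^2+\mu^2)}\Big[1+\frac{21S_2-1}6\,\hat\lambda^2+O(\hat\lambda^3)\Big],\tag{23}
$$
$$
\beta_\kappa=\frac{\mu^4}{8\pi^2(m^2+\mu^2)}\Big[\bar\xi+\frac{(21S_2-1)\,\bar\xi-S_2}6\,\hat\lambda^2+O(\hat\lambda^3)\Big].\tag{24}
$$
For general $Z$ and $r$, replace $(m^2,\xi,\lambda,\mu^2)$ by $(m^2/Z,\ \xi/Z,\ \lambda/Z^2,\ r\mu^2/Z)$ on the right-hand sides.

Both expressions are exact in $m/\mu$ and decouple quadratically, in agreement with (10). At $\xi=1/6$, the first nonzero term of $\beta_\kappa$ appears at three loops.

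## VII. Relation with other approaches

The ingredients of the construction have flat-space precedents. Taylor subtraction with an auxiliary mass goes back to Gomes, Lowenstein and Zimmermann [16]. Ambjørn [17] proved decoupling of Green functions with zero-momentum subtractions. Girardello and Zaffaroni, Kim, and Ball and Thorne [13] gave flow-equation proofs, and Sec. IV follows their strategy.

Equation (9) is related to functional Callan-Symanzik flows [18]. It is also related to the finite formulation of Mooij and Shaposhnikov [19], who use mass derivatives to treat heavy scalars and the vacuum energy. Decoupling from a scalar mass in flat space is discussed in [20]. What is added here is the covariant all-orders form of the scheme of [7], the bound (10) for its beta functions, and the results of Secs. V and VI.

In curved space, renormalizability to all orders [21] and higher-loop MS results [22] are well established, but MS does not decouple. The decoupling results for gravitational couplings known to us [4–8,23] are one-loop results. The same is true of the off-shell adiabatic subtraction used in running vacuum models [24]. The recent threshold scheme of Kluth [25] applies to non-Abelian theories, which ours does not. It has been worked out at one loop in flat space.

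There is no conflict with the observation that $\Lambda$ and $G_N$ do not run with external momentum [5]. Our $\mu$ is a subtraction point in the mass, and we do not identify it with a momentum or a curvature.

## VIII. Conclusions and final comments

The DeWitt-Schwinger subtraction with a scale $\mu$ is the one-loop case of the covariant condition (8). Under assumptions 1–3, heavy fields decouple from every light-sector beta function of this scheme at every loop order. In particular, as $M\to\infty$ they leave no term of order $M^4$, $M^2\mu^2$ or $\mu^4$ in $\beta_\Lambda$, even through graphs shared with light fields.

The result is perturbative, and we have not controlled the growth of $K_\ell$ with $\ell$. Heavy fields that couple linearly to light ones are excluded by assumption 1. We have not treated chiral or non-Abelian gauge theories, where the mass shift breaks the gauge identities, or quantized gravity.

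Finally, (10) does not explain why the observed cosmological constant is small. It shows that, once $\Lambda$ and the light masses are fixed at a low scale, heavy fields do not disturb their running at any loop order.
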